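\documentclass[12pt]{amsart}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Hthree}{\mathbb{H}^3}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pone}{\mathbb{P}^1}
\newcommand{\Ok}{\mathcal{O}_k}
\newcommand{\Gk}{\mathcal{G}_k}
\newcommand{\PGL}{\operatorname{PGL}_2}
\newcommand{\GL}{\operatorname{GL}_2}
\newcommand{\PSL}{\operatorname{PSL}_2}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{DodecThm}{Theorem \ref{dodec}}
\newtheorem*{FamilyThm}{Theorem \ref{family}}
\newtheorem*{BoydThm}{Theorem \ref{boyd}}
\theoremstyle{definition}
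\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Cusp sets of platonic and mixed-platonic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sets of parabolic fixed points of some non-arithmetic lattices in $\PGL(\CC)$. For the two dodecahedral knot groups this set is the whole projective line over $\QQ(\sqrt{-3},\sqrt5)$, and we construct infinitely many pairwise incommensurable lattices with integral traces for which it is the whole projective line over $\QQ(i,\sqrt5)$. The same method applies to every mixed-platonic manifold, and shows that the group of the knot $12n706$ has finitely many orbits on the projective line over its trace field.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{cusp set} of a lattice in $\PGL(\CC)$ is the set of fixed points of its parabolic elements. It is unchanged on passing to a subgroup of finite index, and in suitable coordinates it lies in the projective line $\Pone(k)$ over the invariant trace field $k$. For an arithmetic lattice it is all of $\Pone(k)$. Thus the group of the figure-eight knot acts transitively on $\Pone(\QQ(\sqrt{-3}))$. By a theorem of Reid \cite{Reid} no other knot is arithmetic, and we know of no published determination of the cusp set of any non-arithmetic lattice in $\PGL(\CC)$.

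More is known in dimension two. Leutbecher \cite{Leutbecher} showed that the Hecke group $(2,5,\infty)$ has cusp set $\Pone(\QQ(\sqrt5))$. McMullen \cite{McMullenActa,McMullenHeights} extended this to lattice Veech groups and triangle groups with quadratic trace field; see also Panti \cite{Panti}. Long and Reid \cite{LongReid} found that the cusp set of a Fuchsian lattice need not determine its commensurability class, and Lou, Tan and Vo \cite{LouTanVo} gave infinitely many classes with cusp set $\Pone(\QQ)$. The non-arithmetic examples in these last two papers have non-integral traces.

Here we take up the problem in dimension three, beginning with the two knots of Aitchison and Rubinstein \cite{AitchRub} whose complements are built from regular ideal dodecahedra.

\begin{DodecThm}
Each dodecahedral knot group has cusp set $\Pone(\QQ(\sqrt{-3},\sqrt5))$, and acts transitively on it.
\end{DodecThm}

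One consequence is a continued fraction algorithm which terminates exactly on the elements of this quartic field (Corollary \ref{fractions}). The phenomenon is not limited to finitely many commensurability classes.

\begin{FamilyThm}
Let $k=\QQ(i,\sqrt5)$. There are infinitely many pairwise incommensurable lattices in $\PGL(\Ok)$ with cusp set $\Pone(k)$.
\end{FamilyThm}

So the cusp set does not determine the commensurability class of a hyperbolic $3$-manifold, even among non-arithmetic manifolds with integral traces.

Chesebro, Chu, DeBlois, Hoffman, Mondal and Walsh \cite{mixed} call a manifold \textit{mixed-platonic} if it is tiled by regular ideal tetrahedra and octahedra, with both shapes present. They show that its invariant trace field is $\QQ(\zeta_{12})$, and their main example is the complement of the knot $12n706$. We show that a point of $\Pone(\QQ(\zeta_{12}))$ can fail to be a cusp of such a manifold only if it is an endpoint of a lift of a closed geodesic that stays within tiles of one shape (Theorem \ref{mixed}). For the knot we find all such points.

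\begin{BoydThm}
The octahedra in the universal cover of $S^3-12n706$ form infinite columns, stacked along opposite faces. The cusp set is the complement in $\Pone(\QQ(\zeta_{12}))$ of the endpoints of the axes of these columns. In particular, the knot group has at most five orbits on $\Pone(\QQ(\zeta_{12}))$.
\end{BoydThm}

The proofs rest on one geometric property, defined in Section \ref{definitions}: there is an equivariant $1$-Lipschitz map from $\Hthree$ to itself for each Galois conjugate of the lattice. Section \ref{heights} shows that if this holds and $[k:\QQ]\le4$, then every point of $\Pone(k)$ is fixed by a parabolic or a loxodromic element. The argument, a descent of heights along geodesic rays, is adapted from McMullen's \cite{McMullenActa,McMullenHeights}. In his setting the maps are holomorphic, as in the modular embeddings of Cohen and Wolfart \cite{CohenWolfart}, and they contract by the Schwarz lemma. In dimension three they must come from another source. Sections \ref{reflection} and \ref{chains} build them for reflection groups from nearest-point retractions, and Section \ref{folding} builds them for mixed-platonic manifolds by folding the tiling. (Equivariant Lipschitz maps between hyperbolic spaces are studied in general by Gu\'eritaud and Kassel \cite{GueritaudKassel}.)

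The method does not describe the cusp set of a general lattice, and Section \ref{six} shows that the conclusion of Section \ref{heights} is false in degree six. Section \ref{questions} records what is left open.

\section{Definition and first examples}\label{definitions}

We write points of $\Hthree$ as $(z,t)$, with $z=x+iy\in\CC$ and $t>0$, and we let $\kappa(z,t)=(\bar z,t)$. All lattices are non-cocompact. Throughout, $k\subset\CC$ is a number field with ring of integers $\Ok$, and $\PGL(\Ok)$ is the image of $\GL(\Ok)$ in $\PGL(\CC)$. Its elements have integral traces when scaled to have determinant one. We use the following standard facts; see \cite[\S2]{NeumannReid} and \cite[\S\S5.5, 8.2]{MacReid}.

\begin{fact}\label{standard}
The cusps of a lattice in $\PGL(k)$ lie in $\Pone(k)$, and no cusp is fixed by a loxodromic element of the lattice. If $0$, $1$ and $\infty$ are cusps, then the finite cusps generate the invariant trace field. A lattice whose invariant trace field has degree greater than two is not arithmetic.
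\end{fact}

For an embedding $\sigma\colon k\to\CC$ and $\gamma\in\PGL(k)$, let $\gamma^\sigma$ be the result of applying $\sigma$ to the entries of $\gamma$.

\begin{definition}\label{contracting}
A lattice $\Gamma<\PGL(\Ok)$ is \textit{contracting} if for every embedding $\sigma\colon k\to\CC$ there is a $1$-Lipschitz map $f_\sigma\colon\Hthree\to\Hthree$ such that
\[ f_\sigma(\gamma p)=\gamma^\sigma f_\sigma(p)\qquad\text{for all }\gamma\in\Gamma,\ p\in\Hthree.\]
\end{definition}

For the inclusion of $k$ we always use the identity map, and for the complex conjugate of $\sigma$ we use $\kappa\circ f_\sigma$. Finite-index subgroups of contracting lattices are contracting.

\begin{example}
If $k$ is imaginary quadratic then $\PGL(\Ok)$ is contracting, since the identity and $\kappa$ are the only maps required. If $k$ is a totally imaginary quartic field, then one further map is required.
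\end{example}

In all of our examples $k$ is abelian over $\QQ$. Let $\Gk$ be the group of isometries generated by $\PGL(\Ok)$ and $\kappa$. Every $\sigma\in\operatorname{Gal}(k/\QQ)$ commutes with complex conjugation, so setting $\kappa^\sigma=\kappa$ extends $\gamma\mapsto\gamma^\sigma$ to an automorphism of $\Gk$. The same holds with $\PGL(k)$ in place of $\PGL(\Ok)$. Note that $g^\sigma$ preserves orientation if and only if $g$ does.

\section{Heights}\label{heights}

For a non-zero vector $v=(v_1,v_2)\in\CC^2$, let
\[ b_v(z,t)=\log\frac{|v_1-v_2z|^2+|v_2|^2t^2}{t}. \]
This is a Busemann function centered at $[v]=v_1/v_2$. It is $1$-Lipschitz, and it decreases at unit rate along every geodesic running towards $[v]$. It satisfies
\begin{equation}\label{busemann}
b_v(0,1)=\log\|v\|^2\qquad\text{and}\qquad b_{gv}(gp)=b_v(p)+\log|\det g|\quad\text{for }g\in\GL(\CC).
\end{equation}

\begin{theorem}\label{dichotomy}
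Let $\Gamma<\PGL(\Ok)$ be a contracting lattice, with $[k:\QQ]\le4$. If $\xi\in\Pone(k)$ is not a cusp of $\Gamma$, then it is fixed by a loxodromic element of $\Gamma$. In this case $[k:\QQ]=4$, and each map $f_\sigma$ is isometric on the axis of that element.
\end{theorem}

\begin{proof}
For non-zero $v\in\Ok^2$ and $p\in\Hthree$, define
\[ h(v,p)=\sum_{\sigma\colon k\to\CC}b_{v^\sigma}(f_\sigma(p)). \]
A unit $u\in\Ok$ has $\prod_\sigma|u^\sigma|=1$. Hence $h(uv,p)=h(v,p)$, and by (\ref{busemann}), $h(gv,gp)=h(v,p)$ whenever $g\in\GL(\Ok)$ represents an element of $\Gamma$.

Write $\xi=[v]$ with $v\in\Ok^2$, and let $p$ move at unit speed along a geodesic towards $\xi$. Since $\Gamma$ is a lattice, $k$ is not real. So the inclusion of $k$ and its complex conjugate give two terms of $h(v,p)$, each decreasing at unit rate. There are at most two other terms, and each is $1$-Lipschitz. Therefore $h(v,p)$ is non-increasing.

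Fix a ray $r$ ending at $\xi$. There is an invariant family of disjoint horoballs, centered at the cusps, whose complement is cocompact. As $\xi$ is not a cusp, $r$ leaves each of these horoballs that it enters. Thus there are times $s_n\to\infty$ and elements $\gamma_n\in\Gamma$ such that the points $p_n=\gamma_nr(s_n)$ lie in a compact set. Represent $\gamma_n$ by $g_n\in\GL(\Ok)$, and let $v_n=g_nv$. Then
\[ h(v_n,p_n)=h(v,r(s_n))\le h(v,r(0)).\]
The points $f_\sigma(p_n)$ lie within a bounded distance of $(0,1)$, so (\ref{busemann}) gives an upper bound for $\prod_\sigma\|v_n^\sigma\|$. Since $v_n$ is integral, this product is at least the Weil height of $[v_n]$ relative to $k$. By Northcott's theorem \cite{Northcott}, $\Pone(k)$ has only finitely many points of bounded height. So $\gamma_n\xi$ is constant along a subsequence. The $\gamma_n$ in this subsequence take infinitely many values, because $s_n\to\infty$. Hence the stabilizer of $\xi$ in $\Gamma$ is infinite. It is discrete and has no parabolics, so it contains a loxodromic element $\gamma$.

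If $g\in\GL(\Ok)$ represents $\gamma$, then $gv=uv$ for a unit $u\in\Ok$. Hence $h(v,\gamma p)=h(v,p)$. On the axis of $\gamma$ the function $h(v,\cdot)$ is thus both monotone and periodic, so it is constant. This forces there to be two further embeddings $\sigma$, and forces $b_{v^\sigma}\circ f_\sigma$ to increase at unit rate for each of them. Since $b_{v^\sigma}$ and $f_\sigma$ are both $1$-Lipschitz, $f_\sigma$ is isometric on the axis.
\end{proof}

To compute a cusp set we must therefore construct the maps $f_\sigma$, and then find the loxodromic axes that they do not shorten.

\section{Reflection groups and the dodecahedral knots}\label{reflection}

Let $H$ be the unit hemisphere $|z|^2+t^2=1$. For a convex polygon $D\subset\CC$ let
\[ Q(D)=\{(z,t)\,|\,z\in D,\ |z|^2+t^2\ge1\}. \]
We call its vertical faces \textit{walls}, and its face in $H$ the \textit{floor}.

\begin{lemma}\label{retraction}
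Suppose that $D$ has no obtuse angle, contains $0$, and lies in the open unit disk. Let $\pi_D\colon\Hthree\to Q(D)$ be the nearest-point retraction.
\begin{enumerate}
\item The map $\pi_D$ is $1$-Lipschitz, and has Lipschitz constant less than $1$ near each point outside $Q(D)$.
\item If $p$ is in the plane of a wall, then $\pi_D(p)$ is in that wall. If $p$ is on or below $H$, then $\pi_D(p)$ is in the floor.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds for every closed convex subset of $\Hthree$. For the second, use the hyperboloid model and let $n_F$ be the outward unit normal of a face $F$. Distinct faces have $\langle n_F,n_{F'}\rangle\le0$. For two walls this is because $D$ is a rectangle or a non-obtuse triangle. For a wall and the floor, the inner product is minus the distance from $0$ to the line of the corresponding side of $D$.

Let $q=\pi_D(p)$. Then $p=c\,q+\sum c_{F'}n_{F'}$, where $c>0$, $c_{F'}\ge0$, and $F'$ runs over the faces containing $q$. If $q\notin F$ then $\langle q,n_F\rangle<0$, and so $\langle p,n_F\rangle<0$. This is the contrapositive of (2).
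\end{proof}

A \textit{Coxeter polyhedron} is a finite-volume convex polyhedron whose dihedral angles are submultiples of $\pi$. It is a fundamental domain for the group generated by reflections in its faces, and the stabilizer of any of its points is generated by the reflections in the faces containing that point \cite{Vinberg}.

\begin{lemma}\label{extension}
Let $P$ be a Coxeter polyhedron whose reflection group $W$ lies in $\Gk$, and let $\sigma\in\operatorname{Gal}(k/\QQ)$. Suppose that $f\colon P\to\Hthree$ is $1$-Lipschitz and that, for each face of $P$ with reflection $R$, the image of this face is fixed pointwise by $R^\sigma$. Then the formula $f(wp)=w^\sigma f(p)$, for $w\in W$, extends $f$ to a $1$-Lipschitz map of $\Hthree$.
\end{lemma}

\begin{proof}
If $w$ fixes $p\in P$ then $w^\sigma$ fixes $f(p)$, so the extension is well defined. It is $1$-Lipschitz on each tile of a locally finite tiling, hence on $\Hthree$.
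\end{proof}

From now on $\varphi=(1+\sqrt5)/2$ and $\omega=(1+\sqrt{-3})/2$. Let $D$ be the triangle with vertices $0$, $\varphi/2$ and $(\varphi/\sqrt3)e^{i\pi/6}$. It lies in the open unit disk, and the faces of $Q(D)$ have reflections
\[ z\mapsto1/\bar z,\qquad z\mapsto\varphi-\bar z,\qquad z\mapsto\omega\bar z,\qquad z\mapsto\bar z. \]
Consecutive faces in this list meet at angles $\pi/5$, $\pi/3$ and $\pi/6$, and the other pairs are perpendicular. So these reflections generate the Coxeter group $W=[5,3,6]$, which is the symmetry group of the tiling of $\Hthree$ by regular ideal dodecahedra. We regard the dodecahedral knot groups as finite-index subgroups of $W$.

\begin{theorem}\label{dodec}
Each dodecahedral knot group has cusp set $\Pone(\QQ(\sqrt{-3},\sqrt5))$, and acts transitively on it.
\end{theorem}

\begin{proof}
Let $k=\QQ(\omega,\varphi)$, so that $W<\Gk$. Let $\sigma$ fix $\omega$ and send $\varphi$ to $-1/\varphi$. Applying $\sigma$ to the four reflections gives the reflections in the faces of $Q(D')$, where $D'=-\varphi^{-2}D$. Define $f\colon Q(D)\to Q(D')$ by
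\[ f(z,t)=\pi_{D'}(-\varphi^{-2}z,\,t). \]
This is $1$-Lipschitz, and by Lemma \ref{retraction} it takes each face to the corresponding face. By Lemma \ref{extension}, the orientation-preserving subgroup of $W$ is contracting.

The map $f$ strictly shortens every geodesic segment in $Q(D)$ that is not vertical. Any geodesic has a $W$-translate meeting $Q(D)$ in a segment of positive length. If $f$ is isometric on this geodesic, then that translate is vertical and ends at the cusp $\infty$. So $f$ is not isometric on any loxodromic axis, and Theorem \ref{dichotomy} shows that every point of $\Pone(k)$ is a cusp. Finite-index subgroups have the same cusp set, and a knot group has one orbit of cusps.
\end{proof}

\begin{corollary}\label{fractions}
Given $\xi_0\in\CC$, define sequences as follows. Let $a_n$ be a point of $\varphi\ZZ[\omega]$ nearest to $\xi_n$. Stop if $\xi_n=a_n$, and otherwise put $\xi_{n+1}=1/(\xi_n-a_n)$. This process stops if and only if $\xi_0\in\QQ(\sqrt{-3},\sqrt5)$.
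\end{corollary}

\begin{proof}
If the process stops then $\xi_0$ clearly lies in this field. Conversely, a point $\xi_0$ of the field is a cusp of $W$. The group $W$ contains $z\mapsto1/z$ and the translations by $\varphi\ZZ[\omega]$, so each $\xi_n$ is a cusp. The $W$-translates of the horoball $t\ge1$ have disjoint interiors, so the one centered at $\xi_n$ has Euclidean diameter $d_n\le1$. The covering radius of $\varphi\ZZ[\omega]$ is $\varphi/\sqrt3<1$, and hence
\[ d_{n+1}=d_n/|\xi_n-a_n|^2\ge(3/\varphi^2)\,d_n .\]
This can happen only finitely many times.
\end{proof}

\section{Infinitely many classes with the same cusp set}\label{chains}

In this section $k=\QQ(i,\varphi)$, and $\sigma$ fixes $i$ and sends $\varphi$ to $-1/\varphi$. Put $a=\varphi/2$ and $a'=1/(2\varphi)$. We will glue copies of two Coxeter polyhedra in a chain, in the manner of the usual hybrid constructions \cite{Vinberg}.

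\subsection{The polyhedra}
Let $c=a+ia$, and let $T$ be the hemisphere centered at $c$ with radius $\rho$, where $\rho^2=|c|^2-1=1/(2\varphi)$. It is perpendicular to $H$, and since $\rho<a$ it misses the planes $x=0$ and $y=0$. Define
\[ A=\{p\in Q([0,a]\times[0,a])\,|\,p\text{ is on or above }T\},\qquad B=Q([-\tfrac12,0]\times[0,a]). \]
The open disks under $H$ and $T$ cover $[0,a]^2$, and $\frac14+a^2<1$. So $A$ and $B$ each have finite volume and a single ideal vertex, at $\infty$. The hemisphere $H$ makes an angle of $\pi/5$ with the planes $x=a$ and $y=a$, and $\pi/3$ with the plane $x=-\frac12$. All other dihedral angles are $\pi/2$.

The reflections in $H$ and in the vertical faces send $z$ to
\[ 1/\bar z,\qquad -\bar z,\qquad \varphi-\bar z,\qquad -1-\bar z,\qquad \bar z,\qquad \bar z+i\varphi, \]
so they lie in $\Gk$. So does the reflection $\tau$ in $T$, because
\[ \tau(z)=c+\frac{|c|^2-1}{\bar z-\bar c}=\frac{\varphi\bar z-(1-i)}{(1-i)\bar z+i\varphi} \]
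and the last matrix has determinant $i/\varphi$, a unit.

Let $s(z)=-\bar z$, and let $d_0=1$, $d_1=\tau$, $d_2=\tau s$, $d_3=\tau s\tau$, and so on. For $n\ge1$ put
\[ P_n=B\cup d_0A\cup d_1A\cup\dots\cup d_{n-1}A. \]
Consecutive pieces meet in a copy of the face of $A$ in the plane $x=0$, or of the face of $A$ in $T$. These two faces are disjoint, and each is perpendicular to all of its neighbors in both pieces. Hence $P_n$ is a Coxeter polyhedron. Let $W_n<\Gk$ be its reflection group and $\Gamma_n<\PGL(\Ok)$ the orientation-preserving subgroup. The translates of $P_n$ tile $\Hthree$ by copies of $A$ and $B$.

\subsection{The maps}
Define a $1$-Lipschitz function $\psi$ on $[-\frac12,a]$ by
\[ \psi(x)=x\quad\text{for }x\le0,\qquad \psi(x)=-\min\{\tfrac34x,\,a'\}\quad\text{for }x\ge0, \]
and let $G(x+iy,t)=(\psi(x)+i\psi(y),t)$. Let
\[ A'=Q([-a',0]\times[-a',0]),\qquad B'=Q([-\tfrac12,0]\times[-a',0]).\]
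Both satisfy the hypotheses of Lemma \ref{retraction}. Define $f_A\colon A\to A'$ and $f_B\colon B\to B'$ by following $G$ with the nearest-point retraction. These maps are $1$-Lipschitz, and they equal $G$ where $t\ge1$.

\begin{lemma}\label{chainmap}
There is a $1$-Lipschitz map $f\colon\Hthree\to\Hthree$, with $f\circ w=w^\sigma\circ f$ for all $w\in W_n$, which equals $f_B$ on $B$ and $d_j^\sigma f_Ad_j^{-1}$ on $d_jA$ for $0\le j<n$.
\end{lemma}

\begin{proof}
We claim that if a face of $A$ or $B$ has reflection $R$, then $R^\sigma$ fixes its image under $f_A$ or $f_B$ pointwise. The automorphism $\sigma$ takes the reflections in $x=a$ and $y=a$ to those in $x=-a'$ and $y=-a'$, and it fixes the reflections in $H$ and in the other vertical faces. Also $|\psi(x)|\le|x|$, so $G$ takes the floor to points on or below $H$. Thus for all faces but the one in $T$, the claim follows from Lemma \ref{retraction}.

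On $T$ we have $|z|^2+t^2=2a(x+y)-1$. So a point of $A\cap T$ has $x+y\ge1/a$, and hence $x,y\ge1/a-a>0.42$. As $\frac34(0.42)>a'$, its image under $G$ is $(c',t)$, where $c'=-a'-ia'=c^\sigma$ and $t\le\rho$. This point is in the planes of two walls of $A'$, and it is below $H$ because $|c'|^2+\rho^2=\frac12$. By Lemma \ref{retraction} it retracts to the vertex $(c',\sqrt{1-|c'|^2})$. Now
\[ \tau^\sigma(z)=c'-\frac{1-|c'|^2}{\bar z-\bar c'} \]
is the reflection in the hemisphere of radius $\sqrt{1-|c'|^2}$ about $c'$, composed with the half-turn about the vertical line over $c'$. It fixes that vertex, and the claim is proved.

By the claim, the given formulas agree on $d_jA\cap d_{j+1}A$. They also agree on $A\cap B$: by Lemma \ref{retraction}, both send a point $p$ there to the point nearest $G(p)$ in the common wall of $A'$ and $B'$ in the plane $x=0$. So they define a $1$-Lipschitz map on $P_n$, and the claim lets us apply Lemma \ref{extension}.
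\end{proof}

\begin{prop}\label{chaincusps}
The cusp set of $\Gamma_n$ is $\Pone(k)$.
\end{prop}

\begin{proof}
By Lemma \ref{chainmap}, $\Gamma_n$ is contracting. By Theorem \ref{dichotomy} it is enough to rule out a loxodromic axis $\ell$ on which $f$ is isometric.

The map $G$ strictly shortens all non-vertical segments in $A$, and $\ell$ does not end at a cusp. So $\ell$ meets no copy of $A$ in a segment of positive length. After translating by $W_n$, we may therefore assume that $\ell\cap B$ has positive length. Since $G$ is isometric on this segment, $\ell$ is a semicircle in a plane $y=y_0$, where $0\le y_0\le a$.

The reflections in $H$, $y=0$ and $y=a$ belong to $W_n$ and preserve each side of the plane $x=0$. The translates of $A$ under the group they generate cover a neighborhood of this plane on the side $x\ge0$. So $\ell$ does not cross the plane $x=0$. Nor does it cross the plane $x=-1$, which is the image of $x=0$ under an element of $W_n$. It follows that $x^2+t^2\le-x$ along $\ell$. On $B$ we have $-x\le\frac12$ and $x^2+y^2+t^2\ge1$, so $y_0>0$.

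Now follow $\ell$ in the direction of increasing $x$. It must leave $B$ through a point $q$ of $H$. Since $|\psi(y_0)|<y_0$, the point $G(q)$ lies strictly below $H$. By Lemma \ref{retraction}(1), $f$ strictly shortens $\ell\cap B$ near $q$. This is a contradiction.
\end{proof}

\subsection{Commensurability}
We distinguish the groups $\Gamma_n$ by the volumes of their Galois conjugate representations, in the sense of \cite{Dunfield,Francaviglia}. The short argument that this gives an invariant is included below.

\begin{theorem}\label{family}
Let $k=\QQ(i,\sqrt5)$. There are infinitely many pairwise incommensurable lattices in $\PGL(\Ok)$ with cusp set $\Pone(k)$.
\end{theorem}

\begin{proof}
Given Proposition \ref{chaincusps}, it suffices to show that no two of the $\Gamma_n$ are commensurable, even up to conjugacy. Write $f_n$ for the map of Lemma \ref{chainmap}, and let $\nu_n$ be the average of its Jacobian determinant over $\Hthree/\Gamma_n$.

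The maps $f_A\colon A\to A'$ and $f_B\colon B\to B'$ are proper and take boundary to boundary. Their degrees can be read off where $t>1$. They are $+1$ and $-1$ respectively, since $\psi$ reverses $[0,a]$ and preserves $[-\frac12,0]$. As $g$ and $g^\sigma$ always have the same effect on orientation, we obtain
\[ \nu_n=\frac{n\vol(A')-\vol(B')}{n\vol(A)+\vol(B)}. \]
This is a strictly increasing function of $n$.

Suppose that for some isometry $g$, the groups $g\Gamma_mg^{-1}$ and $\Gamma_n$ share a subgroup $\Delta$ of finite index, which we may take to be torsion-free. Then $g$ preserves the common cusp set $\Pone(k)$, so it lies in the group generated by $\PGL(k)$ and $\kappa$. The maps $f_n$ and $f'=g^\sigma f_mg^{-1}$ are both equivariant for the representation $\gamma\mapsto\gamma^\sigma$ of $\Delta$, and their Jacobians have averages $\nu_n$ and $\nu_m$ over $\Hthree/\Delta$.

Move a cusp of $\Delta$ to $\infty$ by an element of $\PGL(k)$, and change coordinates in the target by its $\sigma$-conjugate. By construction, each of the two maps then has the form $(z,t)\mapsto(u(z),\lambda t)$ for large $t$, where $\lambda>0$ is constant and $u$ is equivariant for the translations in $\Delta$. The difference of the two functions $u$ is periodic. So $f_n$ and $f'$ are a bounded distance apart, and the geodesic homotopy between them is equivariant and Lipschitz. Remove cusp neighborhoods from $\Hthree/\Delta$ and apply Stokes' theorem to this homotopy. The integrals of the two Jacobians over what remains differ by at most a constant times the area of its boundary. This area tends to zero as the neighborhoods shrink. Hence $\nu_m=\nu_n$, and $m=n$.
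\end{proof}

By Fact \ref{standard}, each $\Gamma_n$ has invariant trace field $k$ and is non-arithmetic.

\section{Folding mixed-platonic tilings}\label{folding}

In this section $\zeta=e^{i\pi/6}$ and $k=\QQ(\zeta)$, and $\sigma$ fixes $\omega$ and sends $i$ to $-i$. Let $\Hthree/\Gamma$ be an orientable mixed-platonic orbifold of finite volume. Thus $\Gamma$ preserves a face-to-face tiling by regular ideal tetrahedra and octahedra. As in \cite[Definition 3.1]{mixed}, we choose coordinates so that some tile is either the tetrahedron $T_0$ with vertices $\infty,0,1,\omega$, or the octahedron $O_0$ with vertices $\infty,0,1,1+i,i,\frac{1+i}2$.

The rotation groups of $T_0$ and $O_0$ lie in $\PGL(\ZZ[\omega])$ and $\PGL(\ZZ[i])$ respectively. The map $z\mapsto1-z$ exchanges the two sides of their common face $(0,1,\infty)$. Passing from tile to tile, we see that every tile is $gT_0$ or $gO_0$ for some $g\in\PGL(\Ok)$, and that $\Gamma<\PGL(\Ok)$; compare \cite[Proposition 3.3]{mixed}.

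\begin{definition}
A \textit{pure region} is a maximal union of tiles of one shape that is connected through faces.
\end{definition}

\begin{theorem}\label{mixed}
The lattice $\Gamma$ is contracting. A point of $\Pone(\QQ(\zeta_{12}))$ fails to be a cusp of $\Gamma$ if and only if it is fixed by a loxodromic element of $\Gamma$ whose axis lies in a pure region.
\end{theorem}

\begin{proof}
The automorphism $\sigma$ fixes the vertices of $T_0$, and acts as complex conjugation on those of $O_0$. Define $f$ to be $g^\sigma g^{-1}$ on a tile $gT_0$, and $g^\sigma\kappa g^{-1}$ on a tile $gO_0$. On each tile, $f$ is then the unique isometry taking each ideal vertex $\xi$ to $\xi^\sigma$. An isometry of an ideal triangle is determined by its effect on the vertices, so these maps agree on common faces. Thus $f$ is well defined, equivariant and $1$-Lipschitz, and $\Gamma$ is contracting. Since $f$ preserves orientation on tetrahedra and reverses it on octahedra, it folds along each face between tiles of different shapes.

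By Fact \ref{standard} and Theorem \ref{dichotomy}, it remains to show that a loxodromic axis $\ell$ on which $f$ is isometric lies in a pure region. As $\ell$ is not an edge, it is a union of segments, each with its interior inside a tile or inside a face. Let $q$ be the common endpoint of two consecutive segments.

If $q$ is interior to a face, then $\ell$ crosses this face transversely. So $f$ does not fold along it, and the two tiles have the same shape. If $q$ is on an edge $e$, consider the circle of directions at $q$ normal to $e$. The two directions of $\ell$ project to antipodal points of this circle. The map $f$ is isometric on $e$ and preserves angles with $e$, so it must take these two points to antipodal directions normal to $f(e)$. Therefore neither open semicircle between them meets a fold, and each runs through tiles of a single pure region.

In both cases, a pure region that contains one of the two segments contains the other. By induction, one pure region contains all of $\ell$.
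\end{proof}

We now turn to $M=S^3-12n706$. Its \textit{peripheral tiling} is the tiling of a horosphere by unit squares and equilateral triangles that is cut out by the tiles of $\Hthree$. We use three facts from \cite{mixed}.
\begin{itemize}
\item The manifold $M$ consists of six tetrahedra and two octahedra, and its meridian translates the peripheral tiling by a distance $\sqrt{2+\sqrt3}$ (Example 2.6).
\item Distinct vertices of the peripheral tiling are at distance at least $1$, with equality only if they are joined by an edge (Lemma 3.6 and its proof).
\item Since $M$ has one cusp, the tiling seen from any ideal vertex is a copy of the peripheral tiling (Lemma 4.2).
\end{itemize}

\begin{lemma}\label{regions}
In the universal cover of $M$, each pure region of tetrahedra is a chain in which the $j$th tetrahedron has vertices $v_{j-1},v_j,v_{j+1},v_{j+2}$, for a sequence $(v_j)_{j\in\ZZ}$. Each pure region of octahedra is a column, in which each octahedron meets its two neighbors along opposite faces.
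\end{lemma}

\begin{proof}
We first describe the peripheral tiling. Place it so that its edges are parallel to powers of $\zeta$. The meridian translates by some $\mu\in\ZZ[\zeta]$ with $|\mu|=|1+\zeta|$. As $1+\zeta$ is a unit and $k$ is abelian, $\mu/(1+\zeta)$ is an algebraic integer all of whose conjugates have modulus $1$. It is thus a root of unity, and after a rotation $\mu=1+\zeta$.

Let $z$ be a vertex. The segment from $z$ to $z+\mu$ does not begin along the diagonal of a square, since $|\mu|-\sqrt2<1$. So it makes an angle of $15^\circ$ with an edge at $z$. The other end of that edge is at distance $1$ from $z+\mu$, and hence is joined to it by an edge. Translating by $\mu$, we obtain a zigzag of edges, alternately parallel to $1$ and $\zeta$.

On each side of the zigzag the angles alternate between $150^\circ$ and $210^\circ$. Each $150^\circ$ angle is filled by a square and a triangle, in an order that is the same at all such angles. This leaves room for exactly one more triangle at each $210^\circ$ angle. These tiles form a strip of squares alternating with rhombi, each rhombus being a pair of triangles, and the far side of the strip is a translate of the zigzag. So the plane is a stack of such strips. They are of two kinds, according to which edges of the zigzag carry the squares. Between strips of the same kind, squares meet squares and rhombi meet rhombi. Between strips of different kinds, squares meet rhombi.

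Each triangle is therefore adjacent to either one or two squares. It follows that each tetrahedron shares exactly two faces with octahedra, since otherwise one of its vertices would give a triangle adjacent to no squares or to three. Call the edge common to its other two faces its \textit{pivot}. A vertex off the pivot gives a triangle adjacent to two squares, so both kinds of strip occur. A maximal run of $r$ strips of one kind contains straight rows of $2r$ triangles. The triangle at a vertex of a tetrahedron is interior to its row exactly when that vertex is on the pivot. The pivot then corresponds to the corner between the two sides that are shared with triangles.

A pure region of tetrahedra is a chain $(\Delta_j)$, with pivots $e_j$. The pivots $e_j$ and $e_{j+1}$ lie in a common face, so they have a common endpoint. They are distinct, because consecutive interior triangles of a straight row determine different corners. If $e_{j-1}$ and $e_{j+1}$ met $e_j$ at the same endpoint, then at the other endpoint we would see a row of exactly three triangles. But rows have even length. So the pivots form a path, with $e_j$ joining $v_j$ to $v_{j+1}$, and $\Delta_j$ has vertices $v_{j-1},v_j,v_{j+1},v_{j+2}$.

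At $v_j$ we see a row of exactly four triangles, coming from $\Delta_{j-2},\dots,\Delta_{j+1}$. So every run has $r=2$, and every square is adjacent to exactly one square. Each vertex of an octahedron thus lies on exactly one face shared with another octahedron. Such faces partition the six vertices, so they form an opposite pair.
\end{proof}

The \textit{axis} of a column is the common perpendicular of the faces along which its octahedra are stacked.

\begin{theorem}\label{boyd}
The octahedra in the universal cover of $S^3-12n706$ form infinite columns, stacked along opposite faces. The cusp set is the complement in $\Pone(\QQ(\zeta_{12}))$ of the endpoints of the axes of these columns. In particular, the knot group has at most five orbits on $\Pone(\QQ(\zeta_{12}))$.
\end{theorem}

\begin{proof}
By Theorem \ref{mixed}, a point of $\Pone(k)$ that is not a cusp is an accumulation point of a pure region, other than an ideal vertex. We examine the two cases of Lemma \ref{regions}.

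Consider a chain of tetrahedra. After applying an element of $\PGL(k)$, and perhaps $\kappa$, we have $(v_0,v_1,v_2,v_3)=(\infty,0,1,\omega)$. Consecutive tetrahedra lie on opposite sides of their common face, so all the ordered quadruples $(v_j,\dots,v_{j+3})$ have the same orientation. Hence $v_j=g^jv_0$, where $g(z)=1/(1-\omega z)$. This element is loxodromic, and apart from the $v_j$ the chain accumulates only at its fixed points. These are the roots of $\omega z^2-z+1$. The discriminant $1-4\omega$ is a prime of $\ZZ[\omega]$ of norm $13$. It is not a square in $k$, because $13$ is unramified in $k$. So the fixed points do not lie in $\Pone(k)$.

A column accumulates only at its ideal vertices and at the endpoints of its axis. Move one of the stacking faces to $(0,1,\infty)$ by an element of $\PGL(k)$. The axis becomes that of the rotation $z\mapsto1/(1-z)$, with endpoints $\omega^{\pm1}\in k$. The knot group has two orbits of octahedra, so the stabilizer of the column contains a loxodromic element with this axis. Its endpoints are therefore points of $\Pone(k)$ that are not cusps. There are at most two orbits of columns, giving at most four orbits of endpoints, and there is one orbit of cusps.
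\end{proof}

\section{Failure in degree six}\label{six}

\begin{prop}\label{degreesix}
There is a contracting lattice $\Gamma$, with invariant trace field $k$ of degree six, and a point of $\Pone(k)$ that is fixed by no parabolic or loxodromic element of $\Gamma$.
\end{prop}

\begin{proof}
Let $\lambda=2\cos(\pi/7)$, $a=\lambda/2$ and $k=\QQ(i,\lambda)$. Let $T$ be the hemisphere perpendicular to $H$ and centered at $c=\frac12+ia$, and let $P$ be the part of $Q([0,\frac12]\times[0,a])$ on or above $T$. As in Section \ref{chains}, $P$ is a Coxeter polyhedron. Its angles are $\pi/2$, $\pi/3$ and $\pi/7$. The reflection in $T$ is
\[ \tau(z)=\frac{(1+i\lambda)\bar z-2}{2\bar z-(1-i\lambda)}, \]
with determinant $3-\lambda^2=1-2\cos(2\pi/7)$, a unit. So the reflection group of $P$ lies in $\Gk$. Its orientation-preserving subgroup $\Gamma$ contains $\PSL(\ZZ)$ and $z\mapsto z+i\lambda$. Since $\QQ(i\lambda)=k$, Fact \ref{standard} shows that $k$ is the invariant trace field.

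To see that $\Gamma$ is contracting, let $\sigma\ne1$ fix $i$, and put $a'=a^\sigma$. Then $|a'|<0.63$. Let $D'$ be the rectangle with sides parallel to the axes and with opposite corners $0$ and $\frac12+ia'$. Define
\[ f(x+iy,t)=\pi_{D'}\bigl(x+ia'\min\{\tfrac54y,1\},\,t\bigr). \]
This is $1$-Lipschitz. By Lemma \ref{retraction}, the hypothesis of Lemma \ref{extension} holds for every face except possibly $P\cap T$.

On that face $|z|^2+t^2=x+2ay-1\ge1$. Hence $x>0.37$ and $y>0.8$, and
\[ x^2+t^2\le x-(1-a^2)<x-0.18. \]
So a point of the face is first sent to $(x+ia',t)$, which is below $H$. It then retracts to the nearest point of the edge of $Q(D')$ in $H\cap\{y=a'\}$. This edge is the arc $0\le x\le\frac12$ of a semicircle of radius $R$, where $R^2=1-a'^2>0.6$. The nearest point of the whole semicircle has real part $2R^2x/(R^2+x^2+t^2)$. This exceeds $\frac12$, since
\[ R^2(4x-1)>2.4x-0.6>x-0.18>x^2+t^2. \]
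Thus $f$ takes $P\cap T$ to the vertex of $Q(D')$ over $\frac12+ia'$. That vertex is fixed by $\tau^\sigma$, as in Lemma \ref{chainmap}. Hence $\Gamma$ is contracting.

Let $r$ be the vertical ray descending from $(\lambda,1)$. As $\lambda$ is real and irrational, there are times $s_n\to\infty$ and elements $\delta_n\in\PSL(\ZZ)$ such that the points $\delta_nr(s_n)$ lie in a compact set. So $\lambda$ is not a cusp of $\Gamma$. If it were an endpoint of a loxodromic axis $\ell$, then the geodesics $\delta_n\ell$ would all meet one compact set. Only finitely many $\Gamma$-translates of $\ell$ do so. Then $\lambda$ would have an infinite stabilizer in $\PSL(\ZZ)$, which is impossible for a number of degree three.
\end{proof}

\section{Questions}\label{questions}

Theorem \ref{dichotomy} says nothing about lattices that are not contracting, and Proposition \ref{degreesix} leaves degree five undecided.

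\begin{question}
Which hyperbolic knot groups act transitively on the projective line over their trace fields? Which have finitely many orbits on it?
\end{question}

The three platonic knot groups are transitive, and the group of $12n706$ is not. The lattices of Theorem \ref{family} all have the same field, and we have not shown that any of them is commensurable with a knot group.

\begin{question}
Can two incommensurable hyperbolic knot groups have the same cusp set?
\end{question}

\begin{question}
Are there infinitely many quartic fields $k$ for which some lattice in $\PGL(\Ok)$ has cusp set $\Pone(k)$? Is there a mixed-platonic manifold with cusp set $\Pone(\QQ(\zeta_{12}))$?
\end{question}

\end{document}
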